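\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\na}{\nabla}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\WW}{\mathcal W_2}
\newcommand{\BB}{\mathcal B}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\bX}{\mathbf X}
\newcommand{\bx}{\mathbf x}
\newcommand{\nr}[1]{[\![#1]\!]}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{The cost of minimizing a displacement-convex free energy: linear convergence, but no Nesterov acceleration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

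\begin{abstract}
In continuous time, a strongly displacement-convex free energy with condition number $\kappa$ can be minimized to accuracy $\varepsilon$ in time $\sqrt\kappa\log(1/\varepsilon)$. We determine which of these two factors an algorithm can retain. First, we show that the mean-field minimizer can be sampled to accuracy $\varepsilon$ at a cost polynomial in the dimension, $\kappa$ and $\log(1/\varepsilon)$, whereas particle approximations cost a power of $1/\varepsilon$. This covers $k$-body interactions and mean-field variational inference, and has a counterpart for flat-convex energies. Second, we show that every algorithm needs $\kappa/\log^6\kappa$ queries, up to a constant, already for a quadratic interaction and a fixed accuracy. Thus no discretization of any flow achieves the Nesterov acceleration.
\end{abstract}

\section{Introduction and results}

\paragraph{Rates and costs.} Let $f:\R^d\to\R$ satisfy $\kappa^{-1}\leqslant\na^2f\leqslant1$. Its gradient flow converges at rate $1/\kappa$, and a well-tuned damped Hamiltonian flow at rate $1/\sqrt\kappa$. These rates matter because they survive discretization: Nesterov's method \cite{Nesterov} reduces the error by a factor $\varepsilon$ with $O(\sqrt\kappa\log(1/\varepsilon))$ evaluations of $\na f$. This bound has two separate features. The logarithm is \emph{linear convergence} (or \emph{high accuracy}, in sampling), and the square root is \emph{acceleration}.

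Building on Lu's entropy estimate \cite{Lu}, Monmarch\'e \cite{Mon} proved that the Vlasov--Fokker--Planck equation has both features when it is used to minimize a displacement-convex free energy. That result concerns a non-linear PDE. Here we ask whether the two features hold for algorithms, when every evaluation of the potential is counted. The first one does and the second one does not.

\paragraph{Wasserstein optimization.} Fix $k\geqslant2$ and $d\geqslant1$, set $n=kd$, and split $x\in\R^n$ into $k$ blocks $x_1,\dots,x_k\in\R^d$.

\begin{assumption}\label{ass}
The potential $U\in\mathcal C^2(\R^n)$ satisfies $\kappa^{-1}\leqslant\na^2U\leqslant1$ for some $\kappa\geqslant1$, and $U(0)=0$, $\na U(0)=0$.
\end{assumption}

The upper bound fixes the unit of length. The conditions at the origin are the usual convention that the minimizer of $U$ is known. With $\HH(\rho)=\int\rho\ln\rho$, let $\rho_*$ be the unique minimizer of
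\[
\GG(\rho)=\int U\,\dd\rho+\HH(\rho)\qquad\text{among product measures }\rho=\rho_1\otimes\dots\otimes\rho_k .
\]
Finding $\rho_*$ is the problem of mean-field variational inference for the target $e^{-U}$. If $U$ is symmetric in its blocks, then $\rho_*=\mu_*^{\otimes k}$, where $\mu_*$ minimizes the free energy
\begin{equation}\label{eq:F}
\FF(\mu)=\frac1k\int U\,\dd\mu^{\otimes k}+\HH(\mu),\qquad\mu\in\mathcal P_2(\R^d).
\end{equation}
These are the energies of \cite[Example 1]{Mon}, in the strongly convex case. For instance, $U(x,y)=V(x)+V(y)+W(x-y)$ gives the granular media free energy. The Polyak--\L ojasiewicz constant of $\FF$ is at least $1/\kappa$. So, for smooth $U$, the flow studied in \cite{Mon} divides the free energy gap by $1/\varepsilon$ in time $O(\sqrt\kappa\log(1/\varepsilon))$.

An \emph{algorithm} is a randomized procedure that accesses $U$ through \emph{queries}, each returning $(U(x),\na U(x))$ at a chosen point, and that outputs a random point. Its \emph{cost} is the number of queries, elementary real operations and draws of uniform or Gaussian variables. Its accuracy is measured on the law of the output.

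\paragraph{Particles and their bias.} The standard way to approximate $\mu_*$ is to sample the Gibbs measure of $N$ interacting particles and to keep one of them. This has a bias, however well the Gibbs measure is sampled. Take $d=1$, $V(x)=x^2/(2\kappa)$ and $W(x)=x^2/2$. Then $\mu_*$ is Gaussian with variance $v=\kappa/(1+\kappa)$, while one particle is Gaussian with variance $(1-1/N)v+\kappa/N$. An error $\varepsilon$ in total variation therefore needs $N$ of order $\kappa/\varepsilon$, and both features are lost. We show that the factor $1/\varepsilon$ is a defect of the method, and that the factor $\kappa$ belongs to the problem.

\paragraph{Main results and strategy.} Our first result is linear convergence.

\begin{theorem}\label{thm:upper}
There are a universal constant $C$ and an algorithm such that, for every $\varepsilon\in(0,1/3)$ and every $U$ satisfying Assumption~\ref{ass}, the expected cost is at most
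\[
C\big(kd\kappa\log(1/\varepsilon)\big)^C
\]
and the output $X$ satisfies $\TV(\mathrm{Law}(X),\rho_*)\leqslant\varepsilon$. If $U$ is symmetric, one can also output, within such a cost, a point of $\R^d$ whose law $\mu$ satisfies $\FF(\mu)-\FF(\mu_*)\leqslant\varepsilon$.
\end{theorem}

Nothing is required of $U$ beyond two derivatives, and the interaction need not be weak. Our second result rules out acceleration.

\begin{theorem}\label{thm:lower}
There are $c,\kappa_0>0$ such that the following holds for $\kappa\geqslant\kappa_0$, $k=2$ and $d=1+\lceil\log_2\kappa\rceil$. Suppose that, for every symmetric $U$ satisfying Assumption~\ref{ass}, an algorithm outputs a point whose law is within total variation $1/10$ of $\mu_*$. Then, for some such $U$, its expected number of queries is at least
\[
c\,\kappa/\log^6\kappa .
\]
This remains true if $U(x,y)=V(x)+V(y)+W(x-y)$ with $V$ smooth and $W$ a known quadratic form, and if a query returns all the derivatives of $U$.
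\end{theorem}

By Lemma~\ref{lem:entropy} below and Pinsker's inequality, a free energy gap of $1/(50\kappa)$ implies the accuracy required here. From a standard Gaussian, the flow of \cite{Mon} reaches this gap in time $O(\sqrt\kappa\log\kappa)$. Yet no algorithm has cost $\kappa^{1-\delta}(d\log(1/\varepsilon))^{O(1)}$ for any $\delta>0$. The obstruction comes from the interaction: without it, in the same dimension, a power of $\log\kappa$ queries is enough \cite{LV}.

The method of Theorem~\ref{thm:upper} also applies to flat-convex energies, on any state space.

\begin{theorem}\label{thm:flat}
Let $\pi$ be a probability measure on a measurable space, and let $W(x,y)=\langle\Phi(x),\Phi(y)\rangle$, where $\Phi$ is a measurable map into a separable Hilbert space with $|\Phi|^2\leqslant B$, $B\geqslant1$. For $\varepsilon\in(0,1/3)$, the minimizer of $\HH(\mu|\pi)+\frac12\int W\dd\mu^{\otimes2}$ can be sampled within total variation $\varepsilon$ using, in expectation, at most $Ce^{2B}(B\log(1/\varepsilon))^C$ draws from $\pi$, evaluations of $W$ and elementary operations. The constant $C$ is universal.
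\end{theorem}

This includes entropy-regularized two-layer networks with bounded neurons and square loss \cite{Chizat}, after the linear part of the energy has been absorbed in $\pi$.

The algorithm of Theorem~\ref{thm:upper} never computes an accurate description of $\rho_*$. It uses a particle system only to find a measure $\nu$ with $\rho_*\approx(1+g)\nu$, where $g$ is polynomially small. The self-consistency equation for $\rho_*$ then reads
\begin{equation}\label{eq:sketch}
(I+K)g=r+(\text{terms of order }g^2),
\end{equation}
where $r$ and the operator $K$ are expectations under $\nu$. We construct a \emph{random} function $\hat g$ whose fluctuations are polynomially small and whose \emph{mean} is exponentially close to $g$. A draw $X$ from $\nu$ is then accepted with probability $(1+\hat g(X))/2$. This probability is linear in $\hat g$, so the fluctuations leave no trace in the law of the output.

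To estimate $g^2$ without bias one needs two independent copies of $\hat g$. Doing so at each step of a fixed point iteration would have a cost exponential in the number of steps. We avoid this by treating the two sides of \eqref{eq:sketch} differently. The linear part needs no branching, and displacement-convexity gives $I+K\geqslant1/(2\kappa)$. The non-linear part is small, so it can be evaluated only occasionally, which makes the branching subcritical.

For Theorem~\ref{thm:lower}, a quadratic attraction confines $\mu_*$ to a width of order one along a direction in which the confinement is only of order $1/\kappa$. Convexity then leaves room to hide, in the force along this direction, the average of many unknown signs. Locating $\mu_*$ amounts to estimating this average with precision about $\kappa^{-1/2}$.

\begin{remark}
The exponent $C$ produced by the proof of Theorem~\ref{thm:upper} is large, and we do not propose the algorithm for practical use. The optimal power of $\kappa$, which lies between $1$ and $C$, remains open.
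\end{remark}

\paragraph{Previous works.} Without interaction, high-accuracy samplers are classical \cite{LV,DCWY}. They now come with acceleration: $\tilde O(\kappa^{2/3}d^{1/3})$ queries in \cite{CCRZ}, and $\tilde O(\kappa^{1/2}d^{1/4})$ from a warm start in \cite{CCLZ}. Accelerated discrete-time schemes on the Wasserstein space are given in \cite{Ushiyama}. Their rates count steps performed on the whole measure, so they are compatible with Theorem~\ref{thm:lower}.

With interaction, the closest works are those of Kook, Zhang, Chewi, Erdogdu and Li \cite{Kook} on sampling mean-field stationary laws, and of Jiang, Chewi and Pooladian \cite{JCP} on variational inference. Their costs are polynomial in $1/\varepsilon$, as are all the general guarantees for this problem that we know of. Coordinate ascent converges linearly \cite{AL,LZ}, but each of its steps requires exact expectations. For the computation of expectations under McKean--Vlasov laws, the particle bias can be reduced to any fixed order by extrapolation when the coefficients are smooth \cite{CST}.

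Several of our ingredients are borrowed. Lemma~\ref{lem:entropy} is a variation on the convexity arguments of \cite{LMY,AL,LZ}. Representing a power series non-linearity by a branching process goes back to McKean \cite{McKean}; see \cite{HOTTW} for its Monte Carlo use. Rejection sampling from an unbiased estimate is the principle of Bernoulli factories \cite{LKPR}. It was used for high-accuracy sampling with stochastic gradients in \cite{CCDR}, where unbiased estimates are supplied by the oracle; here the difficulty is to construct them. The first stage of Theorem~\ref{thm:flat} is close to particle dual averaging \cite{NWS}. Theorem~\ref{thm:lower} ends with Bakhvalov's argument for randomized quadrature \cite{Bakhvalov}.

\section{Proofs}

\subsection{Settings, definitions and notations}

We write $\HH(\cdot|\cdot)$ and $\mathcal I(\cdot|\cdot)$ for the relative entropy and Fisher information. The letter $C$ denotes universal constants. The point $(x_i,y_{-i})$ is $y$ with its $i$-th block replaced by $x_i$. For a kernel $\Gamma$ and a measure $\mu$, we set $\Gamma\mu(x)=\int\Gamma(x,y)\mu(\dd y)$. We use four known facts.

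\medskip\noindent
\textbf{(F1)} \cite{BGL} Let $\mu\propto e^{-u}$ on $\R^D$ with $\na^2u\geqslant\kappa^{-1}$, and let $x_\mu$ minimize $u$. Then $\int|x-x_\mu|^2\dd\mu\leqslant\kappa D$. For an $\ell$-Lipschitz $F$, $\mu(F\geqslant\int F\dd\mu+t)\leqslant e^{-t^2/(2\kappa\ell^2)}$. For any $\mu'$, $\WW^2(\mu',\mu)\leqslant2\kappa\HH(\mu'|\mu)\leqslant\kappa^2\mathcal I(\mu'|\mu)$.

\medskip\noindent
\textbf{(F2)} \cite{AGS} Let $\mu,\mu'\in\mathcal P_2(\R^D)$, with $\mu$ of finite Fisher information, and let $\mathsf T$ be the optimal map from $\mu$ to $\mu'$. Then $\HH(\mu')\geqslant\HH(\mu)+\int\na\ln\mu\cdot(\mathsf T(x)-x)\,\dd\mu$. Moreover, for $t>0$, $\HH(\mu'*\mathcal N(0,2tI))\leqslant\HH(\mu)+\WW^2(\mu,\mu')/(2t)$.

\medskip\noindent
\textbf{(F3)} \cite{DCWY} Let $\kappa^{-1}\leqslant\na^2u\leqslant1$ on $\R^D$, with a minimizer of norm at most $R\geqslant2$. Gradient descent followed by the Metropolis-adjusted Langevin algorithm samples $e^{-u}$ within total variation $2^{-p}$. It uses a prescribed number of evaluations of $(u,\na u)$ and of operations, polynomial in $D$, $\kappa$, $p$ and $\log R$.

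\medskip\noindent
\textbf{(F4)} For i.i.d.\ real variables $\xi_l$ and $p\geqslant2$, symmetrization and Khintchine's inequality give $\|\frac1M\sum_{l\leqslant M}(\xi_l-\E\xi_l)\|_{L^p}\leqslant2\sqrt{p/M}\,\|\xi_1\|_{L^p}$.

\medskip
Assumption~\ref{ass} is in force in this subsection and the next. The minimizer $\rho_*=\otimes_i\rho_{*,i}$ exists by lower semi-continuity and coercivity, and is unique by strict displacement-convexity; see \cite{LMY,AL}. Minimizing in one factor at a time gives
\begin{equation}\label{eq:selfcons}
\rho_*\propto e^{-u_*},\qquad u_*=\Gamma\rho_*,\qquad\Gamma(x,y)=\sum_{i=1}^k\big[U(x_i,y_{-i})-U(0,y_{-i})\big].
\end{equation}
For each $y$, the function $\Gamma(\cdot,y)$ is a sum of functions of one block, and its Hessian lies between $\kappa^{-1}$ and $1$. The same holds for $u_*$. Also, $\na_iu_*$ is the conditional expectation of $\na_iU$ given $x_i$ under $\rho_*$. Hence $\int x\cdot\na U\dd\rho_*=\int x\cdot\na u_*\dd\rho_*=n$, and
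\begin{equation}\label{eq:M2}
\int|\na U|^2\dd\rho_*\leqslant\int|x|^2\dd\rho_*\leqslant\kappa n .
\end{equation}

\begin{lemma}\label{lem:entropy}
For every product measure $\rho\in\mathcal P_2(\R^n)$,
\begin{equation}\label{eq:entropy}
\GG(\rho)-\GG(\rho_*)\geqslant\kappa^{-1}\HH(\rho|\rho_*).
\end{equation}
If $G_i=G_i(x_i)$, $1\leqslant i\leqslant k$, are bounded and centered under $\rho_*$, then
\begin{equation}\label{eq:second}
\sum_{i\neq j}\int UG_iG_j\,\dd\rho_*\geqslant-(1-\kappa^{-1})\sum_i\int G_i^2\,\dd\rho_* .
\end{equation}
\end{lemma}

\begin{proof}
The function $\tilde U=U-\kappa^{-1}u_*$ is convex. The optimal map $\mathsf T$ from $\rho_*$ to $\rho$ acts block by block, so
\[
\int\tilde U\dd\rho-\int\tilde U\dd\rho_*\geqslant\int\na\tilde U\cdot(\mathsf T-x)\dd\rho_*=(1-\kappa^{-1})\int\na u_*\cdot(\mathsf T-x)\dd\rho_* .
\]
By (F2), $\HH(\rho)-\HH(\rho_*)\geqslant-\int\na u_*\cdot(\mathsf T-x)\dd\rho_*$. Therefore $\int\tilde U\dd\rho+(1-\kappa^{-1})\HH(\rho)$ is minimal at $\rho_*$. This functional equals $\GG(\rho)-\kappa^{-1}\HH(\rho|\rho_*)$ up to a constant, which proves \eqref{eq:entropy}.

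For $\rho_t=\prod_i(1+tG_i)\rho_*$, \eqref{eq:selfcons} gives
\[
\GG(\rho_t)-\GG(\rho_*)=\HH(\rho_t|\rho_*)+\frac{t^2}2\sum_{i\neq j}\int UG_iG_j\,\dd\rho_*+O(t^3),
\]
and $\HH(\rho_t|\rho_*)=\frac{t^2}2\sum_i\int G_i^2\dd\rho_*+O(t^3)$. Let $t\to0$ in \eqref{eq:entropy} to get \eqref{eq:second}.
\end{proof}

Let $p\geqslant2$ be an integer, which will be the number of bits of accuracy. Set
\[
R=10\sqrt{\kappa(n+p)},\qquad\BB=\{x:\ |x_i|\leqslant R\text{ for all }i\},\qquad B=k^2R^2,\qquad\bar\rho=\rho_*(\cdot\,|\BB).
\]
By \eqref{eq:M2} and (F1), $\rho_*(\BB^c)\leqslant e^{-40p}$. Since $0\leqslant U(x)\leqslant|x|^2/2$ and $\na U$ is $1$-Lipschitz,
\begin{equation}\label{eq:Gamma}
|\Gamma|\leqslant B\ \text{ on }\BB^2,\qquad|\na_y\Gamma(x,y)|\leqslant\sum_i|x_i|\ \text{ on }\R^{2n}.
\end{equation}
For $x\in\BB$, this gives $|\Gamma(x,y)|\leqslant kR^2/2+kR|y|$. With \eqref{eq:M2} and the Cauchy--Schwarz inequality, we obtain
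\begin{equation}\label{eq:trunc}
\sup_\BB|u_*|\leqslant B,\qquad\sup_\BB|u_*-\Gamma\bar\rho|\leqslant3B2^{-p}.
\end{equation}

\subsection{The particle system}

The usual $N$-particle potential has $N^k$ terms. To keep the cost polynomial in $k$, we retain only $N^2$ of them. Let $N\geqslant k$ be prime. For $\bx=(x^j)_{j\in\mathbb Z/N\mathbb Z}$ with $x^j\in\R^n$, set
\[
U_N(\bx)=\frac1N\sum_{j,b\in\mathbb Z/N\mathbb Z}U\big(x_1^{j+b},x_2^{j+2b},\dots,x_k^{j+kb}\big),\qquad\rho^N\propto e^{-U_N}.
\]
For fixed $b$, each block $x_i^j$ appears exactly once in the sum. Hence $\kappa^{-1}\leqslant\na^2U_N\leqslant1$, and $U_N$ is minimal at $0$. We associate with $\bx$ the potential $u_{\bx}=\frac1N\sum_j\Gamma(\cdot,x^j)$.

\begin{proposition}\label{prop:coarse}
For $\eta\in(0,1)$, there is an explicit prime $N\leqslant C(n\kappa p/\eta)^C$ such that, if $\bX\sim\rho^N$, then with probability at least $1-2^{-p}$
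\begin{equation}\label{eq:good}
\sup_\BB|u_{\bX}-u_*|\leqslant\eta .
\end{equation}
When \eqref{eq:good} holds, the minimizer of $u_{\bX}$ has norm at most $R/2$, and the probability measure proportional to $e^{-u_{\bX}}$ gives mass at most $2^{-p}$ to $\BB^c$.
\end{proposition}

\begin{proof}
We have $\na_{x_i^j}U_N=\frac1N\sum_b\na_iU\big((x_l^{j+(l-i)b})_{l\leqslant k}\big)$. For $l\neq i$, the map $b\mapsto j+(l-i)b$ is injective because $N\geqslant k$ is prime. Thus, under $\rho_*^{\otimes N}$ and given $x_i^j$, the $N$ terms are i.i.d.\ with mean $\na_iu_*(x^j)$. Summing their variances over $i$ and $j$ gives $\mathcal I(\rho_*^{\otimes N}|\rho^N)\leqslant\int|\na U|^2\dd\rho_*$. By (F1) and \eqref{eq:M2},
\[
\WW^2(\rho_*^{\otimes N},\rho^N)\leqslant\kappa^3n .
\]
Fix $x$ with $|x_i|\leqslant2R$ for all $i$. By \eqref{eq:Gamma}, $\bx\mapsto u_{\bx}(x)$ is Lipschitz with constant $2kR/\sqrt N$, and its mean under $\rho_*^{\otimes N}$ is $u_*(x)$. So (F1) yields
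\[
\PP\Big(|u_{\bX}(x)-u_*(x)|>\frac{2kR}{\sqrt N}\big(\sqrt{\kappa^3n}+t\big)\Big)\leqslant2e^{-t^2/(2\kappa)} .
\]
Consider the cubic grid of mesh $h=\sqrt{\eta/n}$. The cells that meet $\BB$ have at most $(5R/h)^n$ vertices, all satisfying $|x_i|\leqslant2R$. Take $t^2=2\kappa(p+1+n\ln(5R/h))$, and let $N$ be the least prime larger than $\big(4kR(\sqrt{\kappa^3n}+t)/\eta\big)^2$. With probability at least $1-2^{-p}$, $|u_{\bX}-u_*|\leqslant\eta/2$ at all these vertices. The Hessian of $u_{\bX}-u_*$ has norm at most $1$. Writing a point as a convex combination of the vertices of its cell therefore adds an error of at most $nh^2/2=\eta/2$. This proves \eqref{eq:good}.

By (F1) and \eqref{eq:M2}, the minimizer $x_*$ of $u_*$ satisfies $|x_*|\leqslant2\sqrt{\kappa n}$. The sphere $|x-x_*|=3\sqrt\kappa$ lies in the ball of radius $R/2$, and on it $u_*\geqslant u_*(x_*)+9/2$. Under \eqref{eq:good}, $u_{\bX}>u_{\bX}(x_*)$ on this sphere, so the convex function $u_{\bX}$ attains its minimum inside it. The last claim follows from (F1).
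\end{proof}

For a probability measure $\nu$ and a bounded kernel $\Gamma$, define the operators
\begin{equation}\label{eq:K}
\Pi\phi=\phi-\int\phi\,\dd\nu,\qquad K\phi=\Pi\int\Gamma(\cdot,y)\,\Pi\phi(y)\,\nu(\dd y).
\end{equation}

\begin{lemma}\label{lem:stable}
Assume \eqref{eq:good} with $2^{-p}\leqslant\eta\leqslant1/(20\kappa B)$, and let $\nu\propto e^{-u_{\bX}}\mathbf 1_\BB$. Let $\mathsf A\subset L^2(\nu)$ be the closed subspace of sums $\sum_i\phi_i(x_i)$ with centered terms. Then $\mathsf A$ contains the range of $K$. On $\mathsf A$, the operator $K$ is symmetric and $I+K\geqslant1/(2\kappa)$.
\end{lemma}

\begin{proof}
The measure $\nu=\otimes_i\nu_i$ is a product, and $\Gamma(\cdot,y)$ is a sum of functions of one block. This gives the claim on the range. It also gives, for $\phi,\phi'\in\mathsf A$,
\[
\langle\phi,K\phi'\rangle=\sum_{i\neq j}\int U\phi_i\phi_j'\,\dd\nu,\qquad\|\phi\|^2=\sum_i\|\phi_i\|^2,
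\]
whence the symmetry.

By density we may take the $\phi_i$ bounded. By \eqref{eq:good}, $\dd\nu/\dd\bar\rho\in[e^{-2\eta},e^{2\eta}]$. Since $\rho_*(\BB^c)\leqslant\eta$, it follows that $\dd\nu_i/\dd\rho_{*,i}\leqslant1+5\eta$ and $\|\nu-\rho_*\|_{L^1}\leqslant5\eta$. The functions $G_i=\phi_i\,\dd\nu_i/\dd\rho_{*,i}$ are bounded and centered under $\rho_*$, and $\int G_i^2\dd\rho_*\leqslant(1+5\eta)\|\phi_i\|^2$.

For $i\neq j$, set
\[
U_{ij}=U-U|_{x_i=0}-U|_{x_j=0}+U|_{x_i=x_j=0}.
\]
Then $|U_{ij}|\leqslant|x_i||x_j|$, whatever the other blocks. By centering, $U$ may be replaced by $U_{ij}$ in both $\int UG_iG_j\dd\rho_*$ and $\int U\phi_i\phi_j\dd\nu$. These two integrals differ only through the law of the other blocks, so their difference is at most $5\eta R^2\|\phi_i\|\|\phi_j\|$. By \eqref{eq:second},
\[
\langle\phi,K\phi\rangle\geqslant-\big[(1-\kappa^{-1})(1+5\eta)+5\eta kR^2\big]\|\phi\|^2\geqslant-(1-\kappa^{-1}+10\eta B)\|\phi\|^2.\qedhere
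\]
\end{proof}

\subsection{Removing the bias}

This subsection does not use Assumption~\ref{ass}. Given $\kappa,B\geqslant1$, set
\begin{equation}\label{eq:param}
a=146\kappa B^2,\qquad\beta=\frac1{32a},\qquad\eta=\frac\beta{112\,aB}.
\end{equation}

\begin{proposition}\label{prop:debias}
Let $p$ be an integer with $2^{-p}\leqslant\eta$. On a measurable space $\mathcal X$, let $\nu$ be a probability measure, $\Gamma$ a kernel with $|\Gamma|\leqslant B$, and $u,u_*$ two functions with $|u|\leqslant2B$. Let $\bar\rho\propto e^{u-u_*}\nu$ be a probability measure. Assume that:
\begin{enumerate}
\item $\|u-u_*\|_\infty\leqslant\eta$ and $\|u_*-\Gamma\bar\rho\|_\infty\leqslant3B2^{-p}$;
\item the operator $K$ of \eqref{eq:K} has its range in a closed subspace $\mathsf A\subset L^2(\nu)$, on which it is symmetric and satisfies $I+K\geqslant1/(2\kappa)$.
\end{enumerate}
Then a procedure that uses only draws from $\nu$ and evaluations of $u$ and $\Gamma$ outputs a point whose law is within total variation $C(\kappa B)^C2^{-p}$ of $\bar\rho$. Its expected cost is at most $C(\kappa Bp)^C$, whether or not the assumptions hold.
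\end{proposition}

\begin{proof}
For a random function $\phi$ on $\mathcal X$, we use the norm
\[
\nr\phi=\sup_{x\in\mathcal X}\big(\E|\phi(x)|^p\big)^{1/p}.
\]
It is submultiplicative on independent functions, and $\|\phi(Y)\|_{L^p}\leqslant\nr\phi$ whenever $Y$ is independent of $\phi$. Below, the letters $Y,Y',Z$, with or without indices, denote fresh independent draws from $\nu$. We set
\[
\gamma=\frac1{5B},\qquad T=\lceil2\kappa p/\gamma\rceil,\qquad M=\big\lceil p\,(96aB/\beta)^2\big\rceil .
\]

\paragraph{Step 1: the equation for the density.} Write $\bar\rho=(1+g)\nu$ and $e=u_*-\Gamma\bar\rho$. Then $\Pi g=g$ and $\|g\|_\infty\leqslant e^{2\eta}-1\leqslant3\eta\leqslant\beta$. Up to an additive constant, $\ln(1+g)=u-\Gamma\nu-\Gamma(g\nu)-e$. Applying $\Pi$ gives
\begin{equation}\label{eq:g}
(I+K)g=r+\Pi q(g)-\Pi e,
\end{equation}
where
\[
r=\Pi(u-\Gamma\nu),\qquad q(s)=s-\ln(1+s)=\sum_{j\geqslant2}\frac{(-s)^j}j .
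\]
From $u-\Gamma\nu=(u-u_*)+e+\Gamma(g\nu)$, we get $\|r\|_\infty\leqslant14B\eta=\beta/(8a)$. The random function
\[
\hat r(x)=\frac1M\sum_{l=1}^M\big[u(x)-u(Z_l)-\Gamma(x,Y_l)+\Gamma(Z_l,Y_l)\big]
\]
has mean $r$, and its terms are bounded by $6B$. By (F4),
\begin{equation}\label{eq:rhat}
\nr{\hat r}\leqslant\frac\beta{8a}+12B\sqrt{p/M}\leqslant\frac\beta{4a}.
\end{equation}

\paragraph{Step 2: the deterministic linear iteration.} The kernel of $K$ is bounded by $4B$, so $K$ has norm at most $4B$ from $L^2(\nu)$ to bounded functions. Let $S=I-\gamma(I+K)$ and $\chi=1-\gamma/(2\kappa)$. On $\mathsf A$ we have $0\leqslant S\leqslant\chi$. By induction,
\begin{equation}\label{eq:St}
S^t=(1-\gamma)^tI-\gamma\sum_{s<t}(1-\gamma)^{t-1-s}KS^s,\qquad\text{and}\qquad\gamma\sum_{s<t}(1-\gamma)^{t-1-s}\chi^s\leqslant2\chi^t .
\end{equation}
Since $KS^s=S^sK$ and $K$ maps into $\mathsf A$, this gives $\|S^t\|_{L^2\to L^2}\leqslant9B\chi^t$. Inserting this bound back in \eqref{eq:St}, we find that $S^t-(1-\gamma)^tI$ has an integral kernel $k_t$ with $\sup_x\|k_t(x,\cdot)\|_{L^2(\nu)}\leqslant72B^2\chi^t$. By Minkowski's integral inequality, for every random function $\phi$,
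\begin{equation}\label{eq:Snorm}
\nr{S^t\phi}\leqslant73B^2\chi^t\nr\phi,\qquad\text{and}\qquad\gamma\sum_{t\geqslant0}73B^2\chi^t=a .
\end{equation}
Set $P=\gamma\sum_{t<T}S^t$. Then $P(I+K)=I-S^T$, $\|P\phi\|_\infty\leqslant a\|\phi\|_\infty$, and $\chi^T\leqslant e^{-p}$.

\paragraph{Step 3: a random linear solver.} Define the random operator
\[
\hat K\phi(x)=\frac1M\sum_{l=1}^M\big[\Gamma(x,Y_l)-\Gamma(Z_l,Y_l)\big]\big[\phi(Y_l)-\phi(Y_l')\big].
\]
If $\phi$ is independent of these draws, then $\E[\hat K\phi\,|\,\phi]=K\phi$. Applying (F4) conditionally on $\phi$ gives
\[
\nr{(\hat K-K)\phi}\leqslant8B\sqrt{p/M}\,\nr\phi\leqslant\frac1{2a}\nr\phi .
\]
Given a random function $\psi$, take fresh copies $\hat K_t$ of $\hat K$ and set
\[
\phi_0=0,\qquad\phi_{t+1}=(1-\gamma)\phi_t-\gamma\hat K_t\phi_t+\gamma\psi,\qquad\mathsf{Solve}(\psi)=\phi_T .
\]
Then $\phi_t=\gamma\sum_{s<t}S^{t-1-s}\big(\psi-(\hat K_s-K)\phi_s\big)$, and $\hat K_s$ is independent of $\phi_s$. By \eqref{eq:Snorm}, $\nr{\phi_t}\leqslant a\nr\psi+\frac12\max_{s<t}\nr{\phi_s}$. Consequently
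\begin{equation}\label{eq:solve}
\E\,\mathsf{Solve}(\psi)=P\,\E\psi,\qquad\nr{\mathsf{Solve}(\psi)}\leqslant2a\nr\psi .
\end{equation}

\paragraph{Step 4: subcritical branching.} Let $J$ have the law $\PP(J=0)=3/4$ and $\PP(J=j)=2^{-j-1}$ for $j\geqslant2$, so that $\E J=3/4$. Set $\hat g_0=0$. To generate $\hat g_{h+1}$, draw $J$, then $J$ independent copies $\hat g_h^{(1)},\dots,\hat g_h^{(J)}$ of $\hat g_h$, and a fresh $\hat r$. Set $\hat q=0$ if $J=0$, and otherwise
\[
\hat q=\frac{2^{J+1}}J\prod_{l=1}^J\big(-\hat g_h^{(l)}\big).
\]
Finally, set $\hat g_{h+1}=\mathsf{Solve}\big(\hat r+\hat q-\hat q(Y)\big)$.

We claim that $\nr{\hat g_h}\leqslant\beta$ for all $h$. If this holds for $h$, then independence gives $\nr{\hat q}\leqslant\sup_{j\geqslant2}2^{j+1}\beta^j/j=4\beta^2$. By \eqref{eq:rhat} and \eqref{eq:solve},
\[
\nr{\hat g_{h+1}}\leqslant2a\Big(\frac\beta{4a}+8\beta^2\Big)=\beta .
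\]

Let $g_h=\E\hat g_h$, so that $\|g_h\|_\infty\leqslant\beta$. By independence, $\E\hat q=q(g_h)$. Using \eqref{eq:solve} and then \eqref{eq:g},
\[
g_{h+1}=P\big(r+\Pi q(g_h)\big),\qquad g=P\big(r+\Pi q(g)-\Pi e\big)+S^Tg .
\]
Since $|q'|\leqslant2\beta$ on $[-\beta,\beta]$ and $4a\beta=1/8$,
\[
\|g_{h+1}-g\|_\infty\leqslant\tfrac18\|g_h-g\|_\infty+6aB2^{-p}+73B^2e^{-p}.
\]
Therefore $\|g_p-g\|_\infty\leqslant C(\kappa B)^C2^{-p}$.

\paragraph{Step 5: rejection.} A trial consists in drawing $X\sim\nu$ and an independent copy of $\hat g_p$, and accepting $X$ with probability $\frac12(1+\mathrm{clip}(\hat g_p(X)))$, where $\mathrm{clip}$ is the projection onto $[-1,1]$. We run $2p$ independent trials and return the first accepted point, or the last proposal if there is none.

Let $A(x)$ be the probability of acceptance given $X=x$. Clipping changes the mean of $\hat g_p(x)$ by at most $\E|\hat g_p(x)|^p\leqslant\beta^p$. Hence
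\[
\delta:=\|2A-(1+g)\|_\infty\leqslant C(\kappa B)^C2^{-p}.
\]
We may assume $\delta\leqslant1/3$, since otherwise there is nothing to prove. Each trial then succeeds with probability at least $1/3$, so all of them fail with probability at most $2^{-p}$. The law of an accepted point is proportional to $A\nu$, and it is within total variation $\delta$ of $\bar\rho$.

\paragraph{Step 6: cost.} The recursion defining $\hat g_p$ is indexed by a Galton--Watson tree with mean offspring $3/4$, cut at depth $p$. At a given node, each $\phi_t$ is stored as a linear combination of $1$, $u$, the product of the functions of the children, and $O(MT)$ functions $\Gamma(\cdot,Y)$. Evaluating it at a point costs $O(MT)$ operations and one evaluation of the function of each child. Building the node requires $O(MT)$ draws and $O(MT)$ such evaluations. The total cost is thus at most $C(MT)^2\sum_{\text{nodes}}(1+\text{depth})$. The expectation of this sum is at most $\sum_{h\geqslant0}(1+h)(3/4)^h=16$. The trees are drawn independently of everything else, so this bound does not rely on the assumptions.
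\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

Take $p=C_0\lceil\log(n\kappa/\varepsilon)\rceil$. Define $R$, $\BB$ and $B$ as in Section 2.1, and $\eta$ by \eqref{eq:param}. We call a quantity \emph{polynomial} if it is at most $C(n\kappa p)^C$, and \emph{negligible} if it is at most $C(n\kappa p)^C2^{-p}$, with $C$ independent of $C_0$. Then $B$ and $1/\eta$ are polynomial. We fix the universal constant $C_0$ so large that $2^{-p}\leqslant\eta$, and that the finitely many quantities below of the form (polynomial)$\,\times\,2^{-p/4}$ are at most $\varepsilon$.

\paragraph{Step 1: the algorithm.} Sample $\bX$ from $\rho^N$ by (F3), with $N$ given by Proposition~\ref{prop:coarse}. Then run the procedure of Proposition~\ref{prop:debias} on $\mathcal X=\BB$, with the kernel \eqref{eq:selfcons}, $u=u_{\bX}$ and $\nu\propto e^{-u_{\bX}}\mathbf 1_\BB$. Each draw from $\nu$ is implemented by applying (F3) to $u_{\bX}$ on $\R^n$, a result outside $\BB$ being replaced by $0$.

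An evaluation of $U_N$, $\Gamma$ or $u_{\bX}$, with its gradient, takes a polynomial number of queries and operations. The expected cost is therefore polynomial.

\paragraph{Step 2: total variation.} The event \eqref{eq:good} fails with probability at most $2\cdot2^{-p}$. Condition on a value of $\bX$ for which it holds. Then $\bar\rho\propto e^{u-u_*}\nu$. The assumptions of Proposition~\ref{prop:debias} follow from \eqref{eq:Gamma}, \eqref{eq:trunc}, \eqref{eq:good} and Lemma~\ref{lem:stable}. With exact draws from $\nu$, the output is thus at negligible distance from $\bar\rho$.

By Proposition~\ref{prop:coarse}, each implemented draw can be coupled with an exact one, except with probability $2\cdot2^{-p}$. The number of draws is determined by the trees and has polynomial expectation. So all these couplings succeed outside an event of negligible probability. Since $\TV(\bar\rho,\rho_*)\leqslant2^{-p}$, the output $X$ is within total variation $\varepsilon$ of $\rho_*$.

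\paragraph{Step 3: free energy.} Assume that $U$ is symmetric. Since $X\in\BB$, Step 2 shows that $\WW^2(\mathrm{Law}(X),\bar\rho)$ is negligible. So is $\WW^2(\bar\rho,\rho_*)\leqslant-2\kappa\ln\rho_*(\BB)$, by (F1). Hence $\WW(\mathrm{Law}(X_1),\mu_*)\leqslant w$ for an explicit $w$ whose square is negligible.

Return $X_1+\sqrt{2w}\,\xi$ with $\xi$ an independent standard Gaussian vector, and call its law $\mu$. By (F2), $\HH(\mu)\leqslant\HH(\mu_*)+w/2$. Moreover $\WW(\mu,\mu_*)\leqslant w':=w+\sqrt{2wd}$. Taylor's formula and \eqref{eq:M2} give
\[
\FF(\mu)-\FF(\mu_*)\leqslant\sqrt{\kappa d}\,w'+\frac{w'^2}2+\frac w2\leqslant\varepsilon .\tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{thm:lower}}

\paragraph{Step 1: a family of potentials.} Let $m=7/\kappa$ and $D=\lceil\log_2\kappa\rceil$, and write $x=(s,z)\in\R\times\R^D$. Fix a smooth $\varphi:\R\to[0,1]$ equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[1/2,\infty)$. Given signs $\tau_\omega\in\{\pm1\}$, indexed by $\omega\in\{\pm1\}^D$, set
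\[
\sigma(z)=\sum_\omega\tau_\omega\prod_{i=1}^D\varphi(D\omega_iz_i),\qquad V(s,z)=\frac m2s^2+\frac12|z|^2+\alpha\sin(\sqrt m\,s)\,\sigma(z),
\]
and $U(x,x')=V(x)+V(x')+\frac12(s-s')^2$.

The terms of $\sigma$ are supported in distinct open orthants, so $|\sigma|\leqslant1$. In the variables $(\sqrt m\,s,z)$, the Hessian of $\sin(\sqrt m\,s)\sigma(z)$ has entries at most $CD^2$, hence norm at most $CD^3$. Taking $\alpha=c_1D^{-3}$ with a small universal $c_1\leqslant1$, we get
\[
\tfrac12\,\mathrm{diag}(m,I)\leqslant\na^2V\leqslant\tfrac32\,\mathrm{diag}(m,I),\qquad\text{hence}\qquad\tfrac m2\leqslant\na^2U\leqslant\tfrac72 .
\]
As $\sigma$ vanishes near $0$, $U(0)=0$ and $\na U(0)=0$. Thus $U(\sqrt{2/7}\,\cdot)$ satisfies Assumption~\ref{ass}. This dilation affects neither the number of queries nor total variation distances, so we work with $U$. Near any given point, $U$ depends on at most two of the signs.

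\paragraph{Step 2: the location of the minimizer.} For $b\in\R$, let $\mu_b\propto\exp(-V-\frac12(s-b)^2)$, and let $e^{-\Psi(b)}$ be its normalizing constant. By Pr\'ekopa's theorem, $\Psi$ is convex. An integration by parts gives
\[
\Psi'(b)=\int(b-s)\,\dd\mu_b=\int\partial_sV\,\dd\mu_b=m\int s\,\dd\mu_b+\alpha\sqrt m\int\cos(\sqrt m\,s)\,\sigma(z)\,\dd\mu_b .
\]
By \eqref{eq:selfcons}, $\mu_*=\mu_{b_*}$ with $b_*=\int s\,\dd\mu_*$, so $\Psi'(b_*)=0$.

Let $|b|=10$, and let $\gamma_b$ be the Gaussian measure obtained in place of $\mu_b$ when $\alpha=0$. Under $\gamma_b$, $z$ is standard Gaussian and $s$ has a bounded second moment. Since $|\alpha\sin(\sqrt m\,s)\sigma|\leqslant\min(1,\sqrt m|s|)$, we have $|\dd\mu_b/\dd\gamma_b-1|\leqslant C\sqrt m(1+|s|)$. Denote by $\bar\sigma$ the standard Gaussian average of $\sigma$. Then, for a universal $C_1$,
\[
|\Psi'(\pm10)-\alpha\sqrt m\,\bar\sigma|\leqslant C_1m .
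\]
By convexity, $\alpha\bar\sigma>C_1\sqrt m$ implies $b_*<-10$, and $\alpha\bar\sigma<-C_1\sqrt m$ implies $b_*>10$.

The law of $s$ under $\mu_*$ is $e^{-(s-b_*)^2/2}$ times a log-concave function, so its variance is at most $1$. In both cases, Chebyshev's inequality shows that $s$ and $\bar\sigma$ have opposite signs with $\mu_*$-probability at least $0.99$.

\paragraph{Step 3: reduction to a test between two coins.} Let $\bar\tau=2^{-D}\sum_\omega\tau_\omega$ and $\xi\sim\mathcal N(0,1)$. Then $\bar\sigma=w\bar\tau$, where
\[
w=\big(\E\varphi(D|\xi|)\big)^D\geqslant\Big(1-\frac1{2D}\Big)^D\geqslant\frac12 .
\]
Set $\Delta=\max(5C_1,20)\sqrt m/\alpha$, which is at most $1/2$ for large $\kappa$. Under $\PP_\pm$, let the signs be i.i.d.\ with mean $\pm\Delta$. As $2^Dm\geqslant7$, Chebyshev's inequality gives $\pm\bar\tau\geqslant\Delta/2$ with probability at least $0.99$. On this event, $\pm\alpha\bar\sigma>C_1\sqrt m$.

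Suppose that an algorithm as in the statement makes at most $Q$ queries in expectation on every instance. By Step 2, the sign of the first coordinate of its output distinguishes $\PP_+$ from $\PP_-$, with error probability at most $0.01+0.01+0.1$ under each. Stop it if it attempts more than $10Q$ queries. The error probability is then at most $0.22$, by Markov's inequality.

The stopped algorithm reads at most $20Q$ signs. Each new sign is independent of the past, and contributes $\Delta\ln\frac{1+\Delta}{1-\Delta}\leqslant3\Delta^2$ to the relative entropy between the two laws of its history. Pinsker's inequality gives $0.56\leqslant\sqrt{30Q\Delta^2}$. Hence $Q\geqslant c\alpha^2/m\geqslant c'\kappa/\log^6\kappa$.\qed

\subsection{Proof of Theorem~\ref{thm:flat}}

For $\theta$ in the Hilbert space, let $\mu_\theta\propto e^{-\langle\theta,\Phi\rangle}\pi$ and
\[
\Psi(\theta)=\tfrac12|\theta|^2+\ln\int e^{-\langle\theta,\Phi\rangle}\dd\pi .
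\]
Then $\na\Psi(\theta)=\theta-\int\Phi\,\dd\mu_\theta$ and $1\leqslant\na^2\Psi\leqslant1+B$. Let $\theta_*$ minimize $\Psi$, so that $|\theta_*|\leqslant\sqrt B$. The objective at $\mu$ exceeds its value at $\mu_{\theta_*}$ by $\HH(\mu|\mu_{\theta_*})+\frac12|\int\Phi\,\dd\mu-\theta_*|^2$. Thus $\mu_{\theta_*}$ is the unique minimizer.

Define $\eta$ by \eqref{eq:param} with $\kappa=1$, and take $p=C_0\lceil\log(B/\varepsilon)\rceil$. Starting from $\theta_0=0$, iterate
\[
\theta_{t+1}=\frac B{1+B}\,\theta_t+\frac1{1+B}\,\frac1N\sum_{j=1}^N\Phi(Y_{t,j}),\qquad Y_{t,j}\text{ i.i.d.\ with law }\mu_{\theta_t}.
\]
We have $|\theta_t|\leqslant\sqrt B$, and $\langle\theta_t,\Phi\rangle$ is an explicit combination of the functions $W(\cdot,Y_{s,j})$, bounded by $B$. So $\mu_{\theta_t}$ can be sampled exactly by rejection from $\pi$, with at most $e^{2B}$ proposals on average.

The iteration is a gradient step for $\Psi$ with an error. Consequently
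\[
|\theta_{t+1}-\theta_*|\leqslant\frac B{1+B}|\theta_t-\theta_*|+\frac{\zeta_t}{1+B},\qquad\zeta_t=\Big|\frac1N\sum_j\Phi(Y_{t,j})-\int\Phi\,\dd\mu_{\theta_t}\Big| .
\]
By the bounded differences inequality, $\zeta_t\leqslant(1+\sqrt{2p})\sqrt{B/N}$ except with probability $e^{-p}$. Take $t=\lceil(1+B)p\rceil$ and $N=\lceil4B^2(1+\sqrt{2p})^2/\eta^2\rceil$. For $C_0$ large, with probability at least $1-te^{-p}$,
\[
\|\langle\theta_t-\theta_*,\Phi\rangle\|_\infty\leqslant Be^{-p}+\eta/2\leqslant\eta .
\]
On this event, apply Proposition~\ref{prop:debias} with $\Gamma=W$, $\nu=\mu_{\theta_t}$, $u=\langle\theta_t,\Phi\rangle$ and $u_*=\langle\theta_*,\Phi\rangle$. Here $\bar\rho=\mu_{\theta_*}$ and $u_*=\Gamma\bar\rho$. The operator $K$ is symmetric and non-negative on $\mathsf A=L^2(\nu)$. For $C_0$ large, the total error is at most $\varepsilon$, and the cost is as stated.\qed

\end{document}
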